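# A nowhere uniformizable $\Pi^1_2$ set with countable sections, and the failure of separation at all levels above the second

Claude

*Autonomous unpublished manuscript*

**Abstract.** By iterating a variant of eventually different forcing over $\mathbf L$, we obtain a lightface $\Pi^1_2$ planar set whose cross-section at every real is a Vitali class, and which meets the graph of each real-ordinal definable function in at most countably many points. In the same model, Separation fails for both $\Sigma^1_n$ and $\Pi^1_n$ for all $n\ge3$ at once. The continuum can be any cardinal of uncountable cofinality.

## 1. Introduction

By the Novikov–Kondo–Addison theorem, planar $\mathbf\Sigma^1_2$ sets have $\mathbf\Sigma^1_2$ uniformizations (see [15]). Kanovei and Lyubetsky [9] found a generic extension of $\mathbf L$ in which some $\Pi^1_2$ set with countable cross-sections has no ROD (real-ordinal definable) uniformization. They later made the non-empty sections Vitali classes, that is, cosets of $\mathbb Q$ [10]. They also placed the first failure at any prescribed projective level [11], and applied the model of [9] to locally countable graphs [13].

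The counterexample of [9] is still uniformizable over large sets. Its arguments are codes of countable ordinals, and a section depends only on the ordinal coded. So a constant function uniformizes it over the uncountable Borel set of all codes of $\omega$.

**Question 1.1.** Can a $\Pi^1_2$ set, all of whose sections are countable and non-empty, fail to be ROD-uniformizable over *every* uncountable set of reals?

The second theorem of [9], originally due to Harrington [3], is the consistency of the failure of $\Pi^1_3$ Separation. For any one fixed $n\ge3$, Harrington sketched a model in which Separation fails for both $\mathbf\Sigma^1_n$ and $\mathbf\Pi^1_n$, and a full proof is in [12]. Hoffelner [5] combined the case $n=3$ with a fragment of Martin's Axiom. In the opposite direction, he recently forced $\mathbf\Sigma^1_n$ Separation for all $n\ge3$ [6].

**Question 1.2.** Can Separation fail on both sides of all levels $n\ge3$ in one model?

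Harrington conjectured that it can. The closing remarks of [12] assert that an amalgamation of the forcings of that paper gives such a model, but we know of no published proof. The problem is raised again in [5, Question 1].

We answer both questions affirmatively.

**Theorem 1.3.** *Let $\kappa$ be a cardinal of uncountable cofinality in $\mathbf L$. There is a CCC generic extension of $\mathbf L$ in which $2^{\aleph_0}=\kappa$ and some lightface $\Pi^1_2$ set $P\subseteq\mathbb R\times\mathbb R$ has the following properties:*

1. *for every $x\in\mathbb R$, the section $P_x$ is a Vitali class with no $\mathrm{OD}(x)$ element;*
2. *for every real $p$, there are at most countably many $x$ such that $P_x$ has an $\mathrm{OD}(x,p)$ element.*

*In particular, every ROD partial function whose graph is included in $P$ is at most countable.*

**Theorem 1.4.** *The extension in Theorem 1.3 can be chosen so that, for every $n\ge3$, it has a disjoint pair of lightface $\Sigma^1_n$ subsets of $2^\omega$ and a disjoint pair of lightface $\Pi^1_n$ subsets of $2^\omega$, neither pair being separable by a $\mathbf\Delta^1_n$ set. Hence Separation and Reduction fail for all the classes $\Sigma^1_n,\Pi^1_n,\mathbf\Sigma^1_n,\mathbf\Pi^1_n$ with $n\ge3$.*

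These statements are sharp. The set $P$ cannot be $\mathbf\Sigma^1_2$. Its sections cannot be finite, since one could take their least elements. Countable exceptional sets are unavoidable, since countable functions are Borel. Finally, ZFC proves Separation for $\mathbf\Sigma^1_1$ and $\mathbf\Pi^1_2$.

The proofs do not use perfect trees. We define one $\Pi^1_2$ relation $R$ whose sections can be filled independently, each by a single class modulo finite changes, at arbitrary reals arising in an iteration (Theorem 4.1). For Theorem 1.3 we fill sections at new reals until none is left. For Theorem 1.4 we also use $R$ to code a highly symmetric forest whose vertices are Cohen reals.

Several ideas come from earlier work. Choosing objects in $\mathbf L$ generically over growing countable models is Jensen's device [7]. Coding by $\aleph_1$ generic $F_\sigma$ sets goes back to Harrington [4], and eventually different forcing to Miller [14]. Lemma 3.2 is a subiteration argument of the kind familiar from [8]. Invariance under finite changes is used as in [10]. The three-type argument in Section 7 is Harrington's, as presented in [9]. Our trees and their comparison are modelled on Steel's tagged trees [16] and on the pairs of structures of Ash and Knight [1]. Alternating predicates built on a $\Sigma^1_3$ coding also appear in [6].

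## 2. Digit sequences, masks, eventually different forcing

The ground model is $\mathbf L$, and generic objects are taken in an outer universe as usual. All our forcings are CCC, so $\omega_1=\omega_1^{\mathbf L}$ throughout. We use the standard product and factorization theorems for finite-support iterations [2].

Let $\mathcal Y$ be the space of all $y\in\omega^\omega$ with $y(k)<k+2$ for every $k$. Finite initial segments of its elements are *stems*. We write $y=^*y'$ if $y(k)=y'(k)$ for all but finitely many $k$.

A *mask* is a map $c:2^{<\omega}\to\omega$ with $c(t)<\operatorname{lh}t+2$ for all $t$. Let $\mathbb C$ be the Cohen forcing consisting of the restrictions of masks to the sets $2^{<n}$.

**Definition 2.1** (in $\mathbf L$). By induction on $\alpha<\omega_1$, let $\mathfrak M_\alpha$ be the least $\mathbf L_\gamma$ which satisfies ZFC without Power Set, contains $\langle c_\beta\rangle_{\beta<\alpha}$, and sees that $\alpha$ is at most countable. Let $c_\alpha$ be the $<_{\mathbf L}$-least mask that is $\mathbb C$-generic over $\mathfrak M_\alpha$.

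**Lemma 2.2** (in $\mathbf L$). *Let $\lambda>\omega_1$ be regular and let $N\prec\mathbf L_\lambda$ be countable. Let $\alpha_0<\dots<\alpha_{m-1}$ be countable ordinals outside $N$. If $D\in N$ is dense in $\mathbb C^m$, then $\langle c_{\alpha_0},\dots,c_{\alpha_{m-1}}\rangle$ extends an element of $D$.*

*Proof.* Let $\delta=N\cap\omega_1$, and let $\mathbf L_\gamma$ be the transitive collapse of $N$. The collapse fixes $D$. Since $\delta$ is uncountable in $\mathbf L_\gamma$ and countable in $\mathfrak M_\delta$, we have $D\in\mathbf L_\gamma\subseteq\mathfrak M_\delta$. Each $\mathfrak M_{\alpha_\ell}$ includes $\mathfrak M_\delta$ and contains all earlier masks. By the product theorem, the tuple is $\mathbb C^m$-generic over $\mathfrak M_\delta$. ∎

The sequence of masks is $\Sigma_1$-definable over $\mathbf L_{\omega_1}$ without parameters. So $\{c_\alpha:\alpha<\omega_1\}$ is $\Sigma^1_2$, by the same formula in all our models. The following relation on $2^\omega\times\mathcal Y$ is therefore $\Pi^1_2$:
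$$R(x,y)\iff\forall\alpha<\omega_1\ \exists k_0\ \forall k\ge k_0\ \ \big(y(k)\ne c_\alpha(x{\restriction}k)\big).$$

**Definition 2.3.** Let $\mathbb E$ be the set of pairs $\langle s,F\rangle$, where $s$ is a stem, $F\subseteq\omega_1$, and $|F|\le\operatorname{lh}s$. For $x\in2^\omega$, put $\langle s',F'\rangle\le_x\langle s,F\rangle$ if $s\subseteq s'$, $F\subseteq F'$, and
$$s'(k)\ne c_\alpha(x{\restriction}k)\quad\text{whenever }\alpha\in F\text{ and }\operatorname{lh}s\le k<\operatorname{lh}s'.$$
Let $\mathbb E_x=\langle\mathbb E,\le_x\rangle$ and
$$[s,F]_x=\{y\in\mathcal Y: s\subset y\ \wedge\ \forall\alpha\in F\ \forall k\ge\operatorname{lh}s\ (y(k)\ne c_\alpha(x{\restriction}k))\}.$$
We also allow a symbol $x=*$, for which the requirements involving masks are dropped. Thus $\mathbb E_*$ is equivalent to Cohen forcing.

The order $\mathbb E_x$ is the same in all models containing $x$. A condition $\langle s,F\rangle$ permits at least two digits at each place $k\ge\operatorname{lh}s$.

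**Lemma 2.4.** *Let $V$ be $\mathbf L$ or a CCC extension of it, and let $x\in(2^\omega\cap V)\cup\{*\}$. Then $\mathbb E_x$ is CCC in $V$. If $H$ is $\mathbb E_x$-generic over $V$ and $y$ is the union of its stems, then:*

1. *$H=\{\langle s,F\rangle:y\in[s,F]_x\}$, $y\notin V$, and $R(x,y)$ holds if $x\ne*$;*
2. *every $y'=^*y$ in $\mathcal Y$ is also $\mathbb E_x$-generic over $V$;*
3. *every set $[s,F]_x$ contains at least two sequences $y'=^*y$.*

*Proof.* The conditions with $2|F|\le\operatorname{lh}s$ are dense, and any two of them with the same stem are compatible. This gives CCC.

(1) Stems can always be prolonged in two ways, and after prolonging a stem we can add any countable ordinal to $F$. This gives the last two claims. Clearly $\langle s,F\rangle\in H$ implies $y\in[s,F]_x$. Conversely, if $y\in[s,F]_x$, take $\langle s',F'\rangle\in H$ with $F\subseteq F'$ and $\operatorname{lh}s'\ge\operatorname{lh}s$. It is stronger than $\langle s,F\rangle$.

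(2) Suppose that $y,y'$ agree from $n$ on. Interchanging the digits $y(k)$ and $y'(k)$ at each place $k<n$ is an automorphism of the dense set of conditions with stems of length at least $n$.

(3) Take $n>\operatorname{lh}s$ such that $\langle s,F\rangle$ permits $y(k)$ for all $k\ge n$. Begin with $s$, continue with any permitted digits up to $n$, and then follow $y$. ∎

## 3. Iteration schemes and closed sets

**Definition 3.1** (in $\mathbf L$). A *scheme* is a wellordered set $I$ with a sequence $\langle\dot x_i\rangle_{i\in I}$. It is defined together with its forcing $\mathbb P_I$ by recursion. Write $\mathbb P_{<i}$ for the forcing of the segment $\{j:j<i\}$, and $q{\restriction}i$ for restriction to that segment.

- Either $\dot x_i=*$, and $i$ is called *free*, or $\dot x_i$ is a $\mathbb P_{<i}$-name for an element of $2^\omega$, and $i$ is called *bound*.
- If $j<i$ are bound, then $\mathbb P_{<i}$ forces $\dot x_j\ne\dot x_i$.
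- $\mathbb P_I$ consists of all finite partial maps $q:I\to\mathbb E$. We write $q(i)=\langle s^q_i,F^q_i\rangle$.
- $r\le q$ means that $\operatorname{dom}q\subseteq\operatorname{dom}r$ and $r{\restriction}i\Vdash r(i)\le_{\dot x_i}q(i)$ for all $i\in\operatorname{dom}q$.

By deciding coordinates from the top down, one sees that $\mathbb P_I$ is dense in the usual finite-support iteration of the forcings $\mathbb E_{\dot x_i}$. Hence it is CCC.

A generic filter yields an *$I$-generic sequence* $\mathbf y=\langle y_i\rangle_{i\in I}$ and values $x_i$ of the names $\dot x_i$. By Lemma 2.4(1), a condition $q$ belongs to the filter exactly when
$$y_i\in[q(i)]_{x_i}\quad\text{for all }i\in\operatorname{dom}q.$$
In this case we say that $\mathbf y$ *obeys* $q$. Note that this is a coordinatewise requirement.

Names for reals are always taken to be given by countably many maximal antichains deciding the digits. Such a name is an *$S$-name* if all conditions in these antichains have domains included in $S$. A set $S\subseteq I$ in $\mathbf L$ is *closed* if $\dot x_i$ is an $S$-name for every bound $i\in S$. Initial segments are closed, and so are unions and intersections of two closed sets. By CCC, every countable subset of $I$ in $\mathbf L$ is included in a countable closed set.

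**Lemma 3.2.** *A closed set $S$, with the same names, is a scheme, and $\mathbb P_S$ is a complete suborder of $\mathbb P_I$. Thus $I$-generic sequences restrict to $S$-generic ones, and every $S$-generic sequence extends to an $I$-generic one. If $S$ is an initial segment, the extension can be made to obey any given condition with domain disjoint from $S$.*

*Proof.* Argue by induction on the length of $I$. The inductive hypothesis for the segments $\{j:j<i\}$ shows that $S$ is a scheme and that $\mathbb P_S$ carries the order induced from $\mathbb P_I$. It remains to check that $H\cap\mathbb P_S$ is generic whenever $H\subseteq\mathbb P_I$ is.

Suppose that $I$ has a last element $i$. If $i\notin S$, the inductive hypothesis suffices. If $i\in S$, observe in addition that $y_i$ is $\mathbb E_{x_i}$-generic over $\mathbf L[\mathbf y{\restriction}i]$, hence over the smaller model $\mathbf L[\mathbf y{\restriction}(S\setminus\{i\})]$.

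Suppose that the length is a limit. By induction, $H\cap\mathbb P_S$ is a filter. Let $D\in\mathbf L$ be dense in $\mathbb P_S$, and let $q\in\mathbb P_I$. Choose a proper initial segment $J\supseteq\operatorname{dom}q$. The set $\{d{\restriction}J:d\in D\}$ is dense in $\mathbb P_{S\cap J}$, hence pre-dense in $\mathbb P_J$. So some $q'\in\mathbb P_J$ extends both $q$ and $d{\restriction}J$ for some $d\in D$. Then $q'\cup d{\restriction}(I\setminus J)$ extends $q$ and $d$. Thus $D$ is pre-dense in $\mathbb P_I$, and $H$ meets it.

For the last claim, a condition with domain disjoint from $S$ is compatible with every member of $\mathbb P_S$, so it belongs to the quotient forcing. ∎

**Lemma 3.3.** *Let $S$ be closed, let $J$ be an initial segment, and let $\mathbf y$ be $I$-generic. Every real $z\in\mathbf L[\mathbf y{\restriction}S]\cap\mathbf L[\mathbf y{\restriction}J]$ belongs to $\mathbf L[\mathbf y{\restriction}(S\cap J)]$.*

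*Proof.* Take an $S$-name $\dot z$ and a $J$-name $\dot w$ for $z$, and a condition $q$, obeyed by $\mathbf y$, which forces $\dot z=\dot w$. We claim that $z(n)=b$ if and only if
$$\text{there is } r\in\mathbb P_S\text{ such that } r\le q{\restriction}S,\ \ r\Vdash\dot z(n)=b,\ \text{ and }\mathbf y\text{ obeys }r{\restriction}J.$$
This will define $z$ in $\mathbf L[\mathbf y{\restriction}(S\cap J)]$.

If $z(n)=b$, such an $r$ exists because $\mathbf y{\restriction}S$ is generic. Conversely, given $r$, extend $\mathbf y{\restriction}J$ to an $I$-generic $\mathbf y'$ obeying
$$r{\restriction}(S\setminus J)\ \cup\ q{\restriction}(I\setminus(S\cup J)).$$
Then $\mathbf y'$ obeys $r$, hence $q{\restriction}S$. It obeys the other coordinates of $q$ as well. Therefore $z(n)=\dot w[\mathbf y'](n)=\dot z[\mathbf y'](n)=b$. ∎

## 4. Forcing a real to meet a mask

The next theorem says that an iteration puts no unintended pairs into $R$.

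**Theorem 4.1.** *Let $\mathbf y$ be $I$-generic, and let $x\in2^\omega$ and $y\in\mathcal Y$ belong to $\mathbf L[\mathbf y]$. Then $R(x,y)$ holds if and only if $x=x_i$ and $y=^*y_i$ for some bound $i\in I$.*

*Proof.* The "if" part follows from Lemma 2.4. Suppose that $R(x,y)$ holds and there is no such $i$. Choose names $\dot x,\dot y$ for $x,y$ so that every condition forces
$$\text{for all bound }i,\quad\dot x\ne\dot x_i\ \text{ or }\ \dot y\ne^*\dot y_i.\tag{†}$$
This is possible because we may let $\dot y$ denote the zero sequence wherever (†) would fail, and no $y_i$ is eventually zero.

In $\mathbf L$, take a large regular $\lambda$ and a countable $N\prec\mathbf L_\lambda$ containing the scheme and both names. Let $\delta=N\cap\omega_1$. Since $R(x,y)$ holds, there are $q\in\mathbb P_I$ and $k_0$ such that
$$q\Vdash\forall k\ge k_0\ \big(\dot y(k)\ne c_\delta(\dot x{\restriction}k)\big).\tag{‡}$$
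The rest of the argument takes place in $\mathbf L$.

Let $Z=N\cap\operatorname{dom}q$. Let $\delta=\alpha_0<\dots<\alpha_{m-1}$ list $\delta$ together with the ordinals in $\bigcup_{i\in Z}F^q_i\setminus N$. For $i\in Z$ put
$$s_i=s^q_i,\qquad B_i=\{\ell<m:\alpha_\ell\in F^q_i\},\qquad\bar q(i)=\langle s_i,F^q_i\cap N\rangle.$$
The condition $\bar q$, with domain $Z$, and the sequence $\langle B_i\rangle_{i\in Z}$ belong to $N$. Moreover $|F^{\bar q}_i|+|B_i|\le\operatorname{lh}s_i$.

Let $D$ consist of all $e=\langle e_0,\dots,e_{m-1}\rangle\in\mathbb C^m$ for which there are $r\le\bar q$ and $k\ge k_0$ satisfying the following, with all the mentioned values of the $e_\ell$ defined:

- **(a)** $|F^r_i|+m\le\operatorname{lh}s^r_i$ for all $i\in Z$;
- **(b)** if $i\in Z$ is bound, $\ell\in B_i$, and $\operatorname{lh}s_i\le j<\operatorname{lh}s^r_i$, then $r{\restriction}i\Vdash s^r_i(j)\ne e_\ell(\dot x_i{\restriction}j)$;
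- **(c)** $r\Vdash\dot y(k)=e_0(\dot x{\restriction}k)$.

All parameters of this definition lie in $N$, so $D\in N$.

**Lemma 4.2.** *$D$ is dense in $\mathbb C^m$.*

*Proof.* Let $e\in\mathbb C^m$. We may assume that every $e_\ell$ has domain $2^{<n}$, where $n$ exceeds $k_0$, $|Z|$, and all $\operatorname{lh}s_i$. We strengthen a condition $r$, initially $\bar q$, in three steps. At free indices there is nothing to decide or avoid, and stems are prolonged arbitrarily.

*Step 1.* Go through $Z$ in increasing order. On reaching $i$ we still have $r(i)=\bar q(i)$. Strengthen $r{\restriction}i$ to decide $\dot x_i{\restriction}n$. Then prolong $s_i$ to length $n$, avoiding at each new place $j$ the digits
$$c_\alpha(\dot x_i{\restriction}j)\ \ (\alpha\in F^{\bar q}_i)\qquad\text{and}\qquad e_\ell(\dot x_i{\restriction}j)\ \ (\ell\in B_i).$$
At most $\operatorname{lh}s_i\le j$ digits are excluded, so this can be done. Now (b) holds for all $j<n$, and this persists when $r$ is strengthened.

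*Step 2.* It is forced that at most one $i$ satisfies $\dot x_i=\dot x$. So by (†) it is forced that, for some $k\ge n$, all bound $i\in Z$ satisfy
$$\langle\dot x_i{\restriction}k,\ \dot y_i(k)\rangle\ne\langle\dot x{\restriction}k,\ \dot y(k)\rangle.$$
Strengthen $r$ to force this for a particular $k$, and to decide $\dot x{\restriction}k=t$ and $\dot y(k)=v$.

*Step 3.* Go through $Z$ in decreasing order. At $i$, choose $h_i$ greater than $k$, $\operatorname{lh}s^r_i$, and $|F^r_i|+m$. Strengthen $r{\restriction}i$ to decide $\dot x_i{\restriction}h_i=t_i$. Then prolong $s^r_i$ to length $h_i$ by permitted digits, keeping $F^r_i$. Coordinates above $i$ are not changed. At the end (a) holds, and by Step 2,
$$\langle t_i{\restriction}k,\ s^r_i(k)\rangle\ne\langle t,v\rangle\quad\text{for all bound }i\in Z.\tag{§}$$

Now extend all $e_\ell$ to $2^{<h}$, where $h$ exceeds $k$ and all $h_i$. Put $e_0(t)=v$, which gives (c). For every other new value $e_\ell(w)$, with $j=\operatorname{lh}w\ge n$, choose a digit different from all the defined digits $s^r_i(j)$, $i\in Z$. There is one because $|Z|<n$. These choices and (§) give (b) for $j\ge n$. So the extended tuple is in $D$. ∎ (Lemma)

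By Lemma 2.2, the tuple $\langle c_{\alpha_\ell}\rangle_{\ell<m}$ extends some $e\in D$. Since $e\in N$, it has witnesses $r,k$ in $N$. Then $\operatorname{dom}r\subseteq N$, so $\operatorname{dom}r\cap\operatorname{dom}q=Z$. Define $q^+$ on $\operatorname{dom}r\cup\operatorname{dom}q$ by
$$q^+(i)=\langle s^r_i,\ F^r_i\cup F^q_i\rangle\quad\text{for }i\in Z,$$
and by copying $r$ or $q$ elsewhere. By (a), $q^+$ is a condition. We have $q^+\le r$ because no stem of $r$ has changed.

We also have $q^+\le q$. Only bound indices $i\in Z$ need checking. There $r{\restriction}i$, and hence $q^+{\restriction}i$, forces that the digits added to $s_i$ avoid every mask $c_\alpha$ with $\alpha\in F^q_i$. For $\alpha\in N$ this holds because $r\le\bar q$, and for $\alpha\notin N$ it holds by (b).

By (c), $q^+$ forces $\dot y(k)=c_\delta(\dot x{\restriction}k)$, which contradicts (‡). ∎

## 5. The main forcing

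Fix $\kappa$ as in Theorem 1.3, so that $\kappa^{\aleph_0}=\kappa$ in $\mathbf L$. A *graph* is a pair $\Gamma=\langle U,K\rangle\in\mathbf L$ with $|U|=\kappa$ and $K\subseteq\omega\times U\times U$. A triple $\langle m,u,v\rangle\in K$ is an edge from $u$ to $v$ with label $m$. Fix a recursive injection $\operatorname{cd}:\omega\times\mathcal Y\times\mathcal Y\to2^\omega$ all of whose values begin with $1$.

**Definition 5.1.** $\mathbb P(\Gamma)$ is the following finite-support iteration of length $\omega_1$. Here $V_\alpha$ denotes the model reached before step $\alpha$.

Step $0$ is the finite-support product of copies of $\mathbb E_*$ indexed by $U$. It adds $a=\langle a_u\rangle_{u\in U}$.

Step $\alpha\ge1$ is the finite-support product $\prod_{x\in X_\alpha}\mathbb E_x$, where
$$X_1=\{\operatorname{cd}(m,a_u,a_v):\langle m,u,v\rangle\in K\},$$
$$X_\alpha=\{x\in2^\omega\cap V_\alpha:x(0)=0\}\setminus\bigcup_{1\le\beta<\alpha}X_\beta\qquad(\alpha\ge2).$$
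It adds a sequence $g(x)\in\mathcal Y$ for each $x\in X_\alpha$.

We identify a generic filter with the pair $G=\langle a,g\rangle$ and call this pair *$\Gamma$-generic*. For pairs generic for possibly different graphs, $G\sqsubseteq G'$ means that $a\subseteq a'$, $g\subseteq g'$, and $\mathbf L[G]\subseteq\mathbf L[G']$.

This definition involves no enumeration of the sets $X_\alpha$, which is important for the symmetry arguments below. To apply Sections 3 and 4, we introduce enumerations separately. A *presentation* of $\Gamma$ is a scheme $I$ divided into consecutive blocks $I_\alpha$, $\alpha<\omega_1$, such that:

- $I_0=U$ is the set of free indices;
- $I_1=K$, and $\dot x_{\langle m,u,v\rangle}$ is a $\{u,v\}$-name for $\operatorname{cd}(m,\dot y_u,\dot y_v)$;
- for $\alpha\ge2$, the $\dot x_i$ with $i\in I_\alpha$ are $I_{<\alpha}$-names forced to list $X_\alpha$ without repetition, where $I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta$.

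The list of forcings used in a block belongs to the model reached before the block, so their finite-support iteration is their product. Thus $\mathbb P_I$ is equivalent to $\mathbb P(\Gamma)$, block by block. The equations $a_u=y_u$ and $g(x_i)=y_i$ give a bijection between $I$-generic sequences and $\Gamma$-generic pairs, and $V_\alpha=\mathbf L[\mathbf y{\restriction}I_{<\alpha}]$.

Below, $z\oplus z'$ denotes a recursive code in $2^\omega$ of a pair of reals, chosen to begin with $0$.

**Lemma 5.2.** *Every graph $\Gamma$ has a presentation, and $\mathbb P(\Gamma)$ is CCC. If $G=\langle a,g\rangle$ is $\Gamma$-generic, then in $\mathbf L[G]$ we have $2^{\aleph_0}=\kappa$, $\operatorname{dom}g=X_1\cup\{x\in2^\omega:x(0)=0\}$, and*
$$R(x,y)\iff x\in\operatorname{dom}g\ \wedge\ y=^*g(x).$$

*Proof.* Suppose that $\alpha\ge2$ and that $I_{<\alpha}$ has been constructed and has size $\kappa$. By CCC, $V_\alpha$ has at most $\kappa$ reals. Choose one index in each block $I_\beta$ with $2\le\beta<\alpha$, and let $z\in V_\alpha$ code the corresponding countably many $y_i$. Then $z\notin V_\beta$ for these $\beta$. So the reals $z\oplus a_u$, $u\in U$, all belong to $X_\alpha$. Thus $|X_\alpha|=\kappa$ is forced, and we can choose $\kappa$ names for the next block.

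The resulting forcing is CCC of size $\kappa$, so the continuum is $\kappa$. Every real lies in some $V_\alpha$, which gives the formula for $\operatorname{dom}g$. The last claim is Theorem 4.1. ∎

**Lemma 5.3.** *Let $\Gamma=\langle U,K\rangle$ and $\Gamma'=\langle U',K'\rangle$ be graphs with $U\subsetneq U'$ and $K\subseteq K'$. For every $\Gamma$-generic $G$ there is a $\Gamma'$-generic $G'\sqsupseteq G$. For every $\Gamma'$-generic $G'$ there is a $\Gamma$-generic $G\sqsubseteq G'$.*

*Proof.* By Lemma 3.2, it suffices to build a presentation $I'$ of $\Gamma'$ with a closed subset $S$ which is a presentation of $\Gamma$, with blocks $S_\alpha=S\cap I'_\alpha$. Begin with $S_0=U$ and $S_1=K$.

Suppose that both are constructed below $\alpha\ge2$. Use primes for the objects associated with $\Gamma'$. By Lemma 3.3,
$$\text{every real in }V_\alpha\cap V'_\beta\text{ belongs to }V_\beta\qquad(\beta<\alpha).$$
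A real $x\in X_\alpha$ lies in no $V_\beta$ with $2\le\beta<\alpha$, hence in no such $V'_\beta$. Therefore $X_\alpha\subseteq X'_\alpha$.

Fix $u\in U'\setminus U$. Then $a'_u\in V'_1\setminus V_1$, so $a'_u\notin V_\alpha$. Hence the $\kappa$ reals $x\oplus a'_u$, $x\in X_\alpha$, belong to $X'_\alpha\setminus X_\alpha$.

We can thus form $I'_\alpha$ from $\kappa$ many $S_{<\alpha}$-names listing $X_\alpha$, whose indices make up $S_\alpha$, and $\kappa$ many $I'_{<\alpha}$-names listing $X'_\alpha\setminus X_\alpha$. ∎

**Lemma 5.4.** *Let $S$ be closed in a presentation $I$ of $\Gamma$. Let $\langle a,g\rangle$ and $\langle a',g'\rangle$ be $\Gamma$-generic, with associated sequences $\mathbf y$ and $\mathbf y'$. Assume that $a_u=a'_u$ for $u\in S\cap U$, and that $g'(x_i)=g(x_i)$ whenever $i\in S$ is bound and $x_i\in\operatorname{dom}g'$. Then $\mathbf y{\restriction}S=\mathbf y'{\restriction}S$. Consequently the two sequences obey the same conditions in $\mathbb P_S$ and give the same value to every $S$-name.*

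*Proof.* We show by induction on $i\in S$ that $x'_i=x_i$ and $y'_i=y_i$. For free $i$ this is given. For bound $i$, the value of $\dot x_i$ depends only on earlier coordinates in $S$. So $x_i=x'_i\in\operatorname{dom}g'$, and $y'_i=g'(x_i)=g(x_i)=y_i$. ∎

## 6. The extension: the nowhere uniformizable set and Theorem 1.3

Let $\Gamma$ be any graph and $I$ a presentation of it. Let $G=\langle a,g\rangle$ be $\Gamma$-generic, with associated sequence $\mathbf y$. We show that $\mathbf L[G]$ satisfies Theorem 1.3.

**Lemma 6.1.** *Let $j\in I$ be bound and let $y'\in\mathcal Y$, $y'=^*y_j$. There is an $I$-generic $\mathbf y'$ such that $\mathbf L[\mathbf y']=\mathbf L[\mathbf y]$, $y'_j=y'$, and $\mathbf y'{\restriction}S=\mathbf y{\restriction}S$ for every closed $S$ with $j\notin S$.*

*Proof.* Let $j\in I_\alpha$, so that $\alpha\ge1$. Let $g'$ agree with $g$ except that $g'(x_j)=y'$. By Lemma 2.4(2) and the product theorem, $g'{\restriction}X_\alpha$ is generic over $V_\alpha$ for step $\alpha$. It generates the same model $V_{\alpha+1}$.

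The part of $\mathbb P(\Gamma)$ after step $\alpha$ is an iteration defined in $V_{\alpha+1}$ from $\alpha$ and the set $\bigcup_{1\le\beta\le\alpha}X_\beta$ alone. Neither the model nor this set has changed, so the rest of $g$ is still generic for that part. Thus $\langle a,g'\rangle$ is $\Gamma$-generic and generates $\mathbf L[G]$.

Let $\mathbf y'$ be its associated sequence. By Lemma 5.4 it agrees with $\mathbf y$ on every closed set omitting $j$, in particular below $j$. So $x'_j=x_j$ and $y'_j=y'$. ∎

**Lemma 6.2.** *Let $S$ be closed, let $p$ be the value of an $S$-name $\dot p$, and let $j\notin S$ be bound. Then $y_j$ is not $\mathrm{OD}(x_j,p)$ in $\mathbf L[G]$.*

*Proof.* Otherwise $\mathbf y$ obeys a condition $q$ forcing that $\dot y_j$ is the unique $y$ with $\varphi(y,\dot x_j,\dot p)$, where $\varphi$ has ordinal parameters. We may assume that $j\in\operatorname{dom}q$. Let $j=j_0<j_1<\dots<j_n$ list the indices in $\operatorname{dom}q\setminus S$ that are at least $j$. All of them are bound.

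Apply Lemma 6.1 successively at $j_0,\dots,j_n$. At $j_\ell$, use Lemma 2.4(3) to replace the current term by a finite modification in $[q(j_\ell)]_x$, where $x$ is the current value of $\dot x_{j_\ell}$. At $j_0$, choose the modification different from $y_j$. The change at $j_\ell$ does not affect the closed set $S\cup\{i:i<j_\ell\}$, so it preserves what was arranged earlier.

The final sequence $\mathbf y'$ obeys $q$, generates $\mathbf L[G]$, and gives $\dot x_j$ and $\dot p$ their original values. So $y'_j$ is also the unique $y$ with $\varphi(y,x_j,p)$ in $\mathbf L[G]$. But $y'_j\ne y_j$. ∎

**Example 6.3** (the set $P$). For $\rho\in\mathbb R$, let $\iota(\rho)\in2^\omega$ be $0$ followed by the characteristic function of the set of rationals below $\rho$, in a recursive enumeration of $\mathbb Q$. For $\tau\in\mathbb R$, define $d(\tau)\in\mathcal Y$ by
$$d(\tau)(k)=\lfloor(k+2)!\,\tau\rfloor\bmod(k+2),\qquad\text{so that}\qquad\tau=\lfloor\tau\rfloor+\sum_{k<\omega}\frac{d(\tau)(k)}{(k+2)!}.$$
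Both maps are $\Delta^1_1$, and $\iota$ is injective. In $\mathbf L[G]$, put
$$P=\{\langle\rho,\tau\rangle\in\mathbb R\times\mathbb R:R(\iota(\rho),d(\tau))\}.$$
This is a lightface $\Pi^1_2$ set.

*Proof of Theorem 1.3.* We have $d(\tau)=^*d(\tau')$ exactly when $\tau-\tau'\in\mathbb Q$. One direction follows from the series. For the other, if $\tau-\tau'$ is rational, then $(k+2)!\,(\tau-\tau')$ is an integer multiple of $k+2$ for all large $k$.

The range of $d$ contains every $y\in\mathcal Y$ with $y(k)\ne k+1$ infinitely often, hence every nonconstructible $y$. By Lemma 5.2, each section
$$P_\rho=\{\tau:d(\tau)=^*g(\iota(\rho))\}$$
is therefore a Vitali class.

Let $p\in\mathbf L[G]$ be a real. It has an $S$-name for some countable closed $S$. Suppose that $P_\rho$ has an $\mathrm{OD}(\rho,p)$ element $\tau$, and let $\iota(\rho)=x_j$. Since $y_j$ is a finite modification of $d(\tau)$, it is $\mathrm{OD}(x_j,p)$. By Lemma 6.2, $j\in S$. This leaves only countably many $\rho$ and proves (2). For $p=0$ we may take $S=\varnothing$, which completes the proof of (1).

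Finally, if a function $f\subseteq P$ is $\mathrm{OD}(p)$, then $f(\rho)$ is an $\mathrm{OD}(\rho,p)$ element of $P_\rho$ for every $\rho\in\operatorname{dom}f$. So $f$ is at most countable. ∎ (Theorem 1.3)

## 7. Inseparable pairs and Theorem 1.4

Theorem 1.3 holds for every graph, so it remains to choose a graph that yields Theorem 1.4. We define rooted trees $T^0_n$ ($n\ge0$) and $T^1_n$ ($n\ge1$). Their edges go from parent to child and have label $0$.

- $T^0_0$ and $T^0_1$ consist of a single vertex.
- $T^1_n$ is $T^0_n$ with one extra child of the root, bearing a copy of $T^0_{n-1}$.
- For $n\ge1$, the root of $T^0_{n+1}$ has $\kappa$ children, each bearing a copy of $T^1_n$.

A graph is a *forest* if its $0$-edges form a disjoint union of rooted trees and all its other edges join roots. Suppose that $n\ge1$ and that the full subtree at a vertex $u$ of a forest is a copy of $T^0_n$. The *$n$-switch at $u$* is the forest obtained by attaching a new copy of $T^0_{n-1}$ below $u$. It turns the subtree at $u$ into a copy of $T^1_n$.

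**Definition 7.1.** Let $n\ge1$ and $m\in\{2n,2n+1\}$. A *couple* of label $m$ and type $(\varepsilon,\varepsilon')$ consists of disjoint copies of $T^\varepsilon_n$ and $T^{\varepsilon'}_n$, with roots $u$ and $v$, and the edge $\langle m,u,v\rangle$. The forest $\Gamma_0$ is the disjoint union, over all $n\ge1$, of:

- $\kappa$ couples of label $2n$ of each of the types $(0,0),(0,1),(1,0)$;
- $\kappa$ couples of label $2n+1$ of each of the types $(1,1),(0,1),(1,0)$.

**Example 7.2** (the inseparable pairs). With variables ranging over $\mathcal Y$, define
$$\theta_1(b):\quad\exists b'\,\exists y\ R(\operatorname{cd}(0,b,b'),y),$$
$$\theta_{n+1}(b):\quad\exists b'\,\exists y\ \big(R(\operatorname{cd}(0,b,b'),y)\wedge\neg\theta_n(b')\big).$$
Then $\theta_n$ is $\Sigma^1_{n+2}$. Let $W_m$ be the $\Pi^1_2$ set $\{\langle b,b',y\rangle:R(\operatorname{cd}(m,b,b'),y)\}$, and put
$$A_n=\{\langle b,b',y\rangle\in W_{2n}:\theta_n(b)\},\qquad B_n=\{\langle b,b',y\rangle\in W_{2n}:\theta_n(b')\},$$
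$$A'_n=\{\langle b,b',y\rangle\in W_{2n+1}:\neg\theta_n(b)\},\qquad B'_n=\{\langle b,b',y\rangle\in W_{2n+1}:\neg\theta_n(b')\}.$$
The first two sets are $\Sigma^1_{n+2}$, and the last two are $\Pi^1_{n+2}$. Their ambient space $\mathcal Y^3$ is recursively homeomorphic to $2^\omega$.

Let $G=\langle a,g\rangle$ be generic for a forest. By Lemma 5.2, in $\mathbf L[G]$ the set $W_m$ consists of the triples $\langle a_u,a_v,y\rangle$ such that $\langle m,u,v\rangle$ is an edge and $y=^*g(\operatorname{cd}(m,a_u,a_v))$. By induction on $n\ge1$ it follows that
$$\text{if the subtree at }u\text{ is a copy of }T^\varepsilon_n,\text{ then }\quad\mathbf L[G]\models\theta_n(a_u)\iff\varepsilon=1.$$
In particular, both pairs are disjoint in $\Gamma_0$-generic extensions.

We need two ways of passing between models.

**Lemma 7.3.** *Let $G$ be $\Gamma$-generic, let $p\in\mathbf L[G]$ be a real, and let $\mathbf L[G]\models\Phi(p)$. There is a countable set $U_0\in\mathbf L$ of vertices of $\Gamma$ with the following property. Suppose that $G^*$ is $\Gamma^*$-generic, that $G\sqsubseteq G^*$ or $G^*\sqsubseteq G$, and that some isomorphism $\pi:\Gamma\to\Gamma^*$ in $\mathbf L$ fixes $U_0$ pointwise. Then $p\in\mathbf L[G^*]$ and $\mathbf L[G^*]\models\Phi(p)$.*

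*Proof.* Take a presentation of $\Gamma$, a name $\dot p$ for $p$, and a condition $q$ which forces $\Phi(\dot p)$ and is obeyed by the sequence of $G$. Let $S\supseteq\operatorname{dom}q$ be a countable closed set for which $\dot p$ is an $S$-name. Put $U_0=S\cap U$.

Let $G^*=\langle a^*,g^*\rangle$ and $\pi$ be given. The pair $\langle a^*\circ\pi,g^*\rangle$ is $\Gamma$-generic and generates $\mathbf L[G^*]$, since we have only renamed the coordinates of step $0$ and none of the sets $X_\alpha$ of $G^*$ has changed. Moreover, $a^*\circ\pi$ agrees with $a$ on $U_0$, and $g^*$ agrees with $g$ on their common domain. By Lemma 5.4, the sequence of this pair obeys $q$ and gives $\dot p$ the value $p$. ∎

The second tool is proved in Section 8.

**Theorem 7.4** (absoluteness). *Let $n\ge1$ and let $\Gamma'$ be an $n$-switch of a forest $\Gamma$. Let $G\sqsubseteq G'$ be generic for $\Gamma$ and $\Gamma'$ respectively. Then every $\Sigma^1_{n+2}$ statement with parameters in $\mathbf L[G]$ that is true in $\mathbf L[G]$ is true in $\mathbf L[G']$.*

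*Proof of Theorem 1.4, assuming Theorem 7.4.* Let $G=\langle a,g\rangle$ be $\Gamma_0$-generic and let $n\ge1$. Suppose that one of the two pairs of Example 7.2 is separated in $\mathbf L[G]$ by a $\mathbf\Delta^1_{n+2}$ set. Then there are $\Sigma^1_{n+2}$ formulas $\varphi,\psi$ and a real $p$ for which $\mathbf L[G]$ satisfies:

> $\Phi(p)$: the formulas $\varphi(p,\cdot)$ and $\psi(p,\cdot)$ define complementary subsets of $\mathcal Y^3$, which include the first and the second set of the pair respectively.

In $\Phi$, the sets of the pair are given by their definitions. Let $U_0$ be provided by Lemma 7.3.

Suppose that $\Gamma^*$ is obtained from $\Gamma_0$ by changing one couple disjoint from $U_0$ to another type allowed for its label. Then some isomorphism $\Gamma_0\to\Gamma^*$ in $\mathbf L$ fixes $U_0$ pointwise. Indeed, fix every couple that meets $U_0$. Both graphs have $\kappa$ remaining couples of each label and allowed type, and these can be matched. So Lemma 7.3 applies to such a $\Gamma^*$.

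**The pair $A_n,B_n$.** Take a couple of label $2n$ and type $(0,0)$, disjoint from $U_0$, with roots $u,v$. Let
$$z=\langle a_u,\ a_v,\ g(\operatorname{cd}(2n,a_u,a_v))\rangle.$$
One of $\varphi(p,z)$ and $\psi(p,z)$ holds in $\mathbf L[G]$. By symmetry, assume the first. Let $\Gamma^*$ be the $n$-switch at $v$, and take a $\Gamma^*$-generic $G^*\sqsupseteq G$ by Lemma 5.3.

The couple now has type $(0,1)$, so $z\in B_n$ in $\mathbf L[G^*]$. By Lemma 7.3, $\Phi(p)$ holds there, so $\varphi(p,z)$ is false there. This contradicts Theorem 7.4.

**The pair $A'_n,B'_n$.** Take a couple of label $2n+1$ and type $(1,1)$, disjoint from $U_0$, with roots $u,v$. Let
$$z=\langle a_u,\ a_v,\ g(\operatorname{cd}(2n+1,a_u,a_v))\rangle.$$
Delete the extra child of $u$ together with its subtree. This gives a forest $\Gamma^*$ of which $\Gamma_0$ is an $n$-switch. Take a $\Gamma^*$-generic $G^*\sqsubseteq G$ by Lemma 5.3.

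The edge from $u$ to $v$ is still present, so $z\in\mathbf L[G^*]$. The couple now has type $(0,1)$, so $z\in A'_n$ in $\mathbf L[G^*]$. By Lemma 7.3, this model contains $p$ and satisfies $\Phi(p)$, hence also $\varphi(p,z)$. By Theorem 7.4, $\varphi(p,z)$ holds in $\mathbf L[G]$.

The same argument at $v$ shows that $\psi(p,z)$ holds in $\mathbf L[G]$. This contradicts $\Phi(p)$.

Thus Separation fails on both sides of every level $n+2\ge3$, lightface and boldface. Reduction fails too, since Reduction for a class implies Separation for its dual. ∎ (Theorem 1.4 modulo Theorem 7.4)

## 8. The proof of the absoluteness theorem

We prove Theorem 7.4 by induction on $n$, for all forests simultaneously. For $n=1$, it is the upward absoluteness of $\Sigma^1_3$ statements, which follows from Shoenfield's theorem.

Assume the theorem for $n$. Let $\Gamma'$ be the $(n+1)$-switch of $\Gamma$ at $u$, and let $G\sqsubseteq G'$ be generic for these forests. The new child $w$ of $u$ bears a copy of $T^0_n$. Let $\Gamma''$ be the $n$-switch of $\Gamma'$ at $w$, and take a $\Gamma''$-generic $G''\sqsupseteq G'$ by Lemma 5.3.

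**Lemma 8.1.** *The models $\mathbf L[G]$ and $\mathbf L[G'']$ satisfy the same statements with real parameters from $\mathbf L[G]$.*

*Proof.* In $\Gamma$, the vertex $u$ has $\kappa$ children bearing copies of $T^1_n$, and $\Gamma''$ differs from $\Gamma$ only by one more such child. Let $U_0\in\mathbf L$ be a countable set of vertices of $\Gamma$. In $\mathbf L$, choose distinct old copies $C_0,C_1,\dots$ below $u$ that are disjoint from $U_0$. Map $C_0$ onto the new copy, map each $C_{k+1}$ onto $C_k$, and fix all other vertices. This is an isomorphism $\Gamma\to\Gamma''$ fixing $U_0$ pointwise.

By Lemma 7.3, every statement with real parameters true in $\mathbf L[G]$ is true in $\mathbf L[G'']$. Applying this to negations gives the converse. ∎

Now suppose that a $\Sigma^1_{n+2}$ statement with parameters in $\mathbf L[G]$ holds in $\mathbf L[G']$. By the inductive hypothesis it holds in $\mathbf L[G'']$, and by Lemma 8.1 it holds in $\mathbf L[G]$. Equivalently, $\Pi^1_{n+2}$ statements pass upward from $\mathbf L[G]$ to $\mathbf L[G']$. A $\Sigma^1_{n+3}$ statement true in $\mathbf L[G]$ therefore remains true in $\mathbf L[G']$, with the same witness. This completes the induction. ∎ (Theorems 7.4 and 1.4)
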